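\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Field induced anisotropy reversal in ferrimagnetic spin clusters
with arbitrary exchange couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The magnetic anisotropy of unfrustrated Heisenberg clusters is analyzed in the strong exchange limit, without approximating the exchange eigenstates. In a ferrimagnet, each ion of the minority sublattice passes through a field at which its moment vanishes. We prove that every second-order anisotropy term involving this ion has there strictly the opposite sign to that in the zero-field ground state. This holds for any topology, spin lengths, and coupling strengths. In an odd [$N\times N$] grid, such as Mn(II)-[3$\times$3], the minority ions are exactly those whose anisotropy reverses for all couplings.
\end{abstract}

\maketitle

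The magnetic anisotropy of a molecular nanomagnet is assembled from the anisotropies of its ions and bonds. The weights, called projection coefficients, depend on the exchange eigenstates \cite{Bencini}. A magnetic field which changes the ground state can therefore change even the sign of the anisotropy. This was discovered by Waldmann, Zhao, and Thompson in the Mn(II)-[3$\times$3] grid, whose torque switches from easy-axis to hard-axis type near 7.5\,T \cite{WZT}.

They suggested a mechanism in which the central ion is weakly coupled to the ring of outer ions, $|J_C|\ll|J_R|$. It rests on the negative projection coefficient computed for the lowest triplet of that ring \cite{CsFe8}. Later experiments showed that $J_C$ and $J_R$ are in fact comparable \cite{Guidi,Osc}. The data have since been described by numerical diagonalization \cite{Carretta} and by an approximate sublattice Hamiltonian \cite{Osc,Neel}; for a review see Ref.~\onlinecite{RMP}. These calculations concern particular clusters and parameters. We know of no result which guarantees a reversal for arbitrary couplings.

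In this work, we prove such a result for all unfrustrated ferrimagnetic clusters. A minority spin points against a weak field and along a strong one. A classical spin would turn through the plane perpendicular to the field, where its anisotropy acts with opposite sign. The moment of a quantum spin might instead vanish through an isotropic state, or through a mixture of ``up'' and ``down''. We show that neither can happen.

%

The spin Hamiltonian is
\begin{align}
H&=K+\sum_{i\le k}D_{ik}\Big(S_i^aS_k^a-\tfrac13\,{\bf S}_i\cdot{\bf S}_k\Big),\nonumber\\
K&=-\sum_{i<k}J_{ik}\,{\bf S}_i\cdot{\bf S}_k-hS^z ,
\label{H}
\end{align}
with $h=g\mu_BB>0$ and $z$ antiparallel to the field. The molecular axis $a$ makes an angle $\Theta$ with $z$. The spin lengths $s_i$ are arbitrary. The ligand-field terms ($i=k$) are considered for $s_i\ge1$, and the terms with $i\ne k$ describe dipolar or exchange anisotropy.

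We assume only that the cluster is connected and unfrustrated. That is, there are signs $\epsilon_i=\pm1$ with $\epsilon_i\epsilon_kJ_{ik}\ge0$, chosen such that $S_0=\sum_i\epsilon_is_i\ge0$. For $S_0>0$ the cluster is a ferrimagnet, and the ions with $\epsilon_i=-1$ are the minority ions.

The lowest exchange eigenstate with given magnetic quantum number $M$ is unique and has total spin $\max(|M|,S_0)$. Its energy increases strictly with $|M|$ for $|M|\ge S_0$ \cite{Marshall,LM}. For $M=S\ge S_0$ it will be denoted by $|S\rangle$. An equilibrium state of $K$ is either a Gibbs state at $T>0$ or, at $T=0$, a state
\begin{equation}
\rho\propto\sum_S y^S\,|S\rangle\langle S|,\qquad y>0,
\label{rho}
\end{equation}
where the sum runs over the ground states of $K$. The parameter $y$ matters only at a level-crossing. We define
\begin{equation}
m_i=\langle S_i^z\rangle,\qquad
Q_{ik}=\langle 3S_i^zS_k^z-{\bf S}_i\cdot{\bf S}_k\rangle .
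\end{equation}
To first order in the anisotropy, and away from level-crossings if $T=0$, the torque is
\begin{equation}
\tau=\tfrac12\sin2\Theta\,\sum_{i\le k}D_{ik}Q_{ik}.
\end{equation}
In the state $|S\rangle$ one has $Q_{ik}=S(2S-1)c_{ik}$, where the $c_{ik}$ are the projection coefficients. The zero-field-splitting parameter of the multiplet is $D_S=\sum_{i\le k}c_{ik}D_{ik}$.

Our results are the following.

(A) {\it For $S_0\ge1$, the ground multiplet has $\epsilon_i\epsilon_kc_{ik}>0$ for all $i,k$. For $S_0=0$, the lowest triplet has $\epsilon_i\epsilon_kc_{ik}<0$ for all $i,k$.}

(B) {\it In every equilibrium state,
\begin{equation}
\epsilon_i\epsilon_kQ_{ik}\le\Big(2-\frac{\delta_{ik}}{s_i}\Big)\epsilon_i\epsilon_k\,m_im_k .
\label{bound}
\end{equation}
If $\langle S^z\rangle>0$ and $m_j=0$, then strictly
\begin{equation}
\epsilon_j\epsilon_kQ_{jk}<0\quad\text{for all }k,\text{ including }k=j.
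\label{strict}
\end{equation}
Each minority ion $j$ of a ferrimagnet has such a compensation point, both at $T=0$ and at all sufficiently low $T$.}

(C) {\it Let $j$ be a minority ion and $l\le\min(2s_j,2S_0)$. The projection coefficient of its rank-$l$ tensor operator changes sign at least $l$ times along the sequence of field induced ground multiplets, provided it vanishes in none of them.}

Statement (B) is the main result. To see its content, let $S_0\ge1$. Take any anisotropy whose terms each involve $j$, or an ion equivalent to $j$ by symmetry, and whose products $\epsilon_i\epsilon_kD_{ik}$ share one sign. By (A), $D_S$ has this sign in the ground multiplet. By (B) and eq.~(\ref{rho}), it has the opposite sign in a multiplet which is a ground state at some finite field. For ligand-field terms a second reversal must follow, since $Q_{jj}=s_j(2s_j-1)$ at saturation. Thus (C) holds for $l=2$ without its proviso.

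%

For the proofs, each ion is replaced by $2s_i$ spins 1/2 with Pauli matrices $\boldsymbol\sigma_u$. These constituents inherit the sign $\epsilon$ and the couplings of their ion. Let $P$ project onto the states which are symmetric within each ion. It commutes with $K$, and the Gibbs state is $\rho\propto Pe^{-\beta K}$.

In Marshall's basis \cite{Marshall}, each down spin with $\epsilon_u=-1$ carries a factor $-1$. The off-diagonal elements of $K$ are then nonpositive and connect all configurations of given $M$. Hence the lowest state of each $M$ has strictly positive amplitudes, and is automatically symmetric within each ion. The nonzero elements of $\sigma_u^-=(\sigma_u^x-{\rm i}\sigma_u^y)/2$ equal $\epsilon_u$.

We shall use the real matrices
\begin{equation*}
L_u=\sigma_u^z+{\rm i}\sigma_u^y,\qquad \bar L_u=\sigma_u^z-{\rm i}\sigma_u^y,
\end{equation*}
which obey $L_u^2=0$ and $\{L_u,\bar L_u\}=4$. Equilibrium states are invariant under rotations about $z$. For distinct constituents $u$ of ion $i$ and $v$ of ion $k$, this gives $\langle L_uL_v\rangle=\langle\sigma^z_u\sigma^z_v-\sigma^y_u\sigma^y_v\rangle$ and
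\begin{equation}
m_i=s_i\langle L_u\rangle,\qquad
Q_{ik}=s_i(2s_k-\delta_{ik})\langle L_uL_v\rangle .
\label{dict}
\end{equation}

We begin with (A). Let $U$ be a set of $l\le 2S$ constituents. By the Wigner-Eckart theorem, $\prod_{u\in U}\sigma_u^-$ acts within a multiplet as $c_U(S^-)^l$. Since $L_u/2$ is a rotated copy of $\sigma_u^-$, the product $\prod_{u\in U}L_u$ acts as $2^lc_U(S^z+{\rm i}S^y)^l$, and
\begin{equation}
\langle S|\prod_{u\in U}L_u|S\rangle=c_U\,2S(2S-1)\cdots(2S-l+1).
\label{WE}
\end{equation}
With $\psi=|S\rangle$, the sign of $c_U$ is that of
\begin{equation}
\Big\langle (S^-)^l\psi\,\Big|\prod_{u\in U}\sigma_u^-\Big|\,\psi\Big\rangle .
\label{me}
\end{equation}

Take $S=S_0$. Then $(S^-)^l\psi$ is the lowest state with $M=S_0-l$, so all its amplitudes have one sign. To find this sign, pair each minority constituent into a singlet with a different majority constituent, and let the remaining $2S_0$ constituents point up. The resulting state $\phi$ has $S=M=S_0$. With a suitable overall sign, $\phi$ and $(S^-)^l\phi$ both have nonnegative amplitudes. The overlap of $(S^-)^l\phi$ with $(S^-)^l\psi$ is a positive multiple of $\langle\phi|\psi\rangle>0$. Therefore $(S^-)^l\psi$ is positive. At least $l$ constituents point up in this sector, so eq.~(\ref{me}) does not vanish, and
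\begin{equation}
{\rm sgn}\,c_U=\prod_{u\in U}\epsilon_u\qquad(S=S_0).
\label{sign}
\end{equation}
For $l=1$ this is the familiar pattern $\epsilon_im_i>0$. For $l=2$ it is the first part of (A).

For $S_0=0$, $S=1$, and $l=2$, let $\phi$ consist of singlets and one pair of up spins, one from each sublattice. Now $(S^-)^2\phi$ has one more down spin with $\epsilon_u=-1$, and its amplitudes are nonpositive. The state $(S^-)^2\psi$ is the lowest one with $M=-1$, and the same overlap argument shows that it is negative. This reverses the sign in eq.~(\ref{sign}) and completes (A).

The proof of (B) uses the Lee-Yang property. An operator $X$ is called zero-free if $\langle\chi|X|\chi'\rangle\ne0$ for all product states $\chi,\chi'$ in which each constituent has $\epsilon_u\langle\sigma_u^y\rangle>0$. We need three facts due to Asano \cite{Asano} and to Suzuki and Fisher \cite{SF}; for a recent formulation see Lemma~1 and Sec.~5.2 of Ref.~\onlinecite{Wong}.

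(a) A product or a limit of zero-free operators is zero-free unless it vanishes.

(b) If $X$ is zero-free and $0<r<1$, then ${\rm Tr}\,[X\prod_ur^{(1-\epsilon_u\sigma_u^y)/2}]\neq0$.

(c) The operator $e^{-tK}$ is zero-free for $t\ge0$.

Fact (c) is the Suzuki-Fisher theorem. It requires that, after the spins with $\epsilon_u=-1$ are rotated by $\pi$ about $z$, each $yy$ coupling be ferromagnetic and at least as large in modulus as the $xx$ and $zz$ couplings. Fields along $z$ are allowed. Equation~(\ref{H}) meets these conditions. The projector $P$ is zero-free too, being a limit of normalized exponentials of ferromagnetic exchange within the ions.

Two states in the same open hemisphere are never orthogonal. Hence an invertible one-spin matrix is zero-free if it maps the allowed hemisphere into itself. For $|{\uparrow}\rangle+\zeta|{\downarrow}\rangle$, the hemispheres are the two half-planes of $\zeta$. Thus every real matrix of positive determinant qualifies. So does $1+\epsilon_u\lambda L_u$ for ${\rm Im}\,\lambda<0$, since it shifts $1/(1+\zeta)$ by $\epsilon_u\lambda$. In particular all equilibrium states are zero-free, eq.~(\ref{rho}) being the limit $\beta\to\infty$ of the normalized operator $Pe^{-\beta K}y^{S^z}$.

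Now let $X$ be real and zero-free with ${\rm Tr}\,X\ne0$. By (a), (b), and Hurwitz's theorem for $r\to1$, the polynomial
\begin{equation}
{\rm Tr}\Big[X\prod_u(1+\epsilon_u\lambda_uL_u)\Big]
\label{poly}
\end{equation}
has no zeros with all ${\rm Im}\,\lambda_u<0$. The product may run over any set of constituents. For two of them, write it as $a_0+a_1\lambda_u+a_2\lambda_v+a_3\lambda_u\lambda_v$. Its zeros are $\lambda_v=-(a_0+a_1\lambda_u)/(a_2+a_3\lambda_u)$. If $a_0a_3>a_1a_2$, this would map the lower half-plane into itself. Therefore
\begin{align}
R(X)=\epsilon_u\epsilon_v\big[&{\rm Tr}(XL_u)\,{\rm Tr}(XL_v)\nonumber\\
&-{\rm Tr}\,X\;{\rm Tr}(XL_uL_v)\big]\ge0 .
\label{R}
\end{align}
This is the standard Rayleigh inequality for real stable polynomials \cite{Branden}. With $X=\rho$ and eq.~(\ref{dict}) it gives eq.~(\ref{bound}).

Equation~(\ref{bound}) alone would allow the anisotropy to touch zero without changing sign. We exclude this by showing that equality spreads over the whole cluster. Suppose that $\langle L_u\rangle=\langle L_uL_v\rangle=0$ for some $u\neq v$, so that $R(\rho)=0$. For any real zero-free deformation of $\rho$ which is defined for both signs of a small parameter $\kappa$, the derivative of $R$ at $\kappa=0$ must then vanish.

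First take $X=(1+\kappa O)\rho$ and $X=\rho(1+\kappa O)$ with $O={\rm i}\sigma_v^y$. This gives
\begin{equation*}
\langle L_v\rangle\langle L_uO\rangle=\langle L_uL_vO\rangle=\langle L_uOL_v\rangle .
\end{equation*}
Since $\{L_v,O\}=-2$, the last two expressions add up to $-2\langle L_u\rangle=0$. Also $\langle L_uO\rangle=-\langle\sigma_u^y\sigma_v^y\rangle$, which is nonzero. Indeed, in Marshall's basis $\rho$ is nonnegative, and because $\langle L_u\rangle=0$ it is strictly positive in some sector containing both up and down spins. Hence $\langle L_v\rangle=0$. We call a pair with
\begin{equation*}
\langle L_u\rangle=\langle L_v\rangle=\langle L_uL_v\rangle=0
\end{equation*}
a neutral pair.

Next take, for a neutral pair and small $t\ge0$,
\begin{equation*}
X=e^{-tK}(1+\kappa\sigma_v^x)\,e^{tK}\rho ,
\end{equation*}
and also $X=\rho\, e^{tK}(1+\kappa\sigma_v^x)e^{-tK}$. Both are zero-free, because $e^{tK}\rho$ is proportional to $Pe^{-(\beta-t)K}$ or, at $T=0$, to $\rho$. The derivatives with respect to $\kappa$ yield
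\begin{equation*}
\langle L_uL_v\,e^{-tK}\sigma_v^xe^{tK}\rangle
=\langle e^{tK}\sigma_v^xe^{-tK}L_uL_v\rangle=0 .
\end{equation*}
Differentiating at $t=0$, we find that the anticommutator $\{L_uL_v,[K,\sigma_v^x]\}$ has zero expectation value. From
\begin{equation*}
[K,\sigma_v^x]=-\sum_w\frac{J_{vw}}4(L_v\bar L_w-\bar L_vL_w)-\frac h2(L_v-\bar L_v)
\end{equation*}
one obtains the operator identity
\begin{equation}
\{L_uL_v,[K,\sigma_v^x]\}=\sum_{w\ne u}J_{vw}L_uL_w+2hL_u .
\label{id}
\end{equation}
The term $w=u$ drops out because $L_u^2=L_v^2=0$. Thus $\sum_{w\neq u}J_{vw}\langle L_uL_w\rangle=0$.

By eq.~(\ref{R}), $\epsilon_u\epsilon_w\langle L_uL_w\rangle\le0$, and by assumption $J_{vw}=\epsilon_v\epsilon_w|J_{vw}|$. All terms of the sum therefore have the same sign, and each must vanish. By the first step, $(u,w)$ is then a neutral pair for every $w\ne u$ coupled to $v$.

So either member of a neutral pair may be moved along a bond. Any other constituent is reached by moving the nearer member along a shortest path. It follows that $\langle\sigma_w^z\rangle=0$ for all $w$, which contradicts $\langle S^z\rangle>0$. This proves eq.~(\ref{strict}).

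It remains to find the compensation point. At $T=0$, increase $h$ from $0^+$, and let $y$ run from 0 to $\infty$ at each of the finitely many level-crossings. This is a continuous path of equilibrium states from $|S_0\rangle$ to the saturated state. For a minority ion, $m_j$ starts negative by eq.~(\ref{sign}) and ends at $s_j$, so it vanishes on the way. At sufficiently low $T>0$, $m_j$ is still negative at a fixed field below the first level-crossing, and it tends to $s_j$ for $h\to\infty$. This completes (B).

For (C), let $u_1,\dots,u_l$ be constituents of ion $j$, and put
\begin{equation*}
p(x)=\Big\langle\prod_{n=1}^l(x+L_{u_n})\Big\rangle .
\end{equation*}
This polynomial is real and monic. By the property of eq.~(\ref{poly}), its roots are real along the whole path. At the start its coefficients alternate in sign by eqs.~(\ref{WE}) and (\ref{sign}), so all roots are positive. At the end, $p=(x+1)^l$. In the state $|S\rangle$, $p(0)$ is a positive multiple of the coefficient in question.

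We replace $p$ by $p_\eta=(1+\eta\,\partial_x)^{l-1}p$, which has simple real roots for real $\eta\ne0$ \cite{Nuij}. Choose $\eta$ so small that the roots at both ends, and $p(0)$ in every ground multiplet, keep their signs. Each of the $l$ ordered roots reaches zero along the path. Just before the $n$th smallest first does so, exactly $n-1$ roots are negative. Hence $p_\eta(0)$ changes sign at least $l$ times. Within a level-crossing it is a positive multiple of $\sum_Sy^Sp_\eta(0)|_S$. By Descartes' rule it has no more sign changes there than the sequence of coefficients, and (C) follows.

%

We now return to the grids, with antiferromagnetic nearest-neighbor couplings. For equal spins $s\ge1$ and even $N$ one has $S_0=0$. By (A), every ion contributes with reversed sign to the lowest triplet. The same is true of every even ring, so the negative coefficient used in Ref.~\onlinecite{WZT} is a general property.

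For odd $N\ge3$ one has $S_0=s$, and every minority ion reverses by (A) and (B). This fails for each majority ion. Removing it leaves a connected cluster with $S_0=0$, whose lowest energy increases strictly with $|M|$. If the bonds of the ion are made sufficiently weak, it is therefore almost fully polarized in all states $|S\rangle$, and $c_{ii}>0$ throughout. Thus an ion reverses for all couplings if and only if it is a minority ion.

In Mn-[3$\times$3] the minority ions are the four edge ions, which are equivalent in the idealized structure. For every $J_C/J_R>0$, their ligand-field terms and all twelve nearest-neighbor anisotropy terms are reversed at one common field. The total moment is then carried by the other five ions and is at most 25/2, compared with 45/2 at saturation.

The ligand-field terms of these five ions depend on the couplings even in sign. This can be seen from the limit $|J_C|\gg|J_R|$, which is exactly solvable. If spins $S_1$ and $S_2$ couple to $S$, the projection coefficient of the first is \cite{Bencini}
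\begin{equation}
f(S_1,S_2)=\frac{3Y(Y-1)-4S(S+1)S_1(S_1+1)}{2S(S+1)(2S-1)(2S+3)},
\label{f}
\end{equation}
with $Y=S(S+1)+S_1(S_1+1)-S_2(S_2+1)$. The numerator is quadratic in $S(S+1)$, so no more than two reversals can be guaranteed in general.

For large $|J_C|$, the edge spins add up to 10 and couple with the center to a spin ${\bf G}$ of length 15/2. In first order, the ring bonds reduce to $\frac{11}{17}|J_R|\,{\bf C}\cdot{\bf G}$, where ${\bf C}$ is the total corner spin. The lowest states with $S\le35/2$ have $C=10$. Equation~(\ref{f}) then gives $\frac4{19}f(10,\frac{15}2)$ for the corners, $\frac4{19}\cdot\frac{253}{153}f(\frac{15}2,10)$ for the edges, and $\frac{10}{153}f(\frac{15}2,10)$ for the center.

Table~\ref{tab} compares the two limits. For $S=7/2$ and $9/2$, the edge coefficient is negative in both, while those of the corners and the center exchange signs. For equal $D_{ii}$ the sum reverses in both limits, but at different level-crossings.

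\begin{table}
\caption{Sums of the coefficients $c_{ii}$ for Mn-[3$\times$3]. The upper block follows from Table~I of Ref.~\onlinecite{WZT}, the lower one from eq.~(\ref{f}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccrrrr}
$J_C/J_R$ & $S$ & corners & edges & center & all\\
\hline
$\to0$      & 5/2 & 0        & 0        & 1        & 1\\
            & 7/2 & $-0.389$ & $-0.389$ & 0.476    & $-0.302$\\
            & 9/2 & $-0.317$ & $-0.317$ & 0.278    & $-0.357$\\
\hline
$\to\infty$ & 5/2 & 1.902    & 1.305    & 0.245    & 3.453\\
            & 7/2 & 0.492    & $-0.209$ & $-0.039$ & 0.244\\
            & 9/2 & 0.178    & $-0.356$ & $-0.067$ & $-0.245$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The sum of nine equal ligand-field terms cannot obey a theorem as general as (B). Consider three weakly coupled rows, each a symmetric trimer of spins 5/2. The total coefficient of such a trimer is $\frac49f(5,\frac52)+f(\frac52,5)$. For $S=5/2,\dots,15/2$ it equals 1.60, 0.26, 0.13, 0.17, 0.23, and 0.29, and so is always positive. For $S\le15/2$ the three rows act as spins 5/2 and again form a symmetric antiferromagnetic trimer, so two of these numbers multiply. For larger $S$ each row has $M\ge5/2$ and contributes positively. The sum therefore never reverses. Whether it always does so for fourfold symmetry and intermediate $J_C/J_R$ is not settled here.

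Dipolar terms can, however, make the reversal of the total anisotropy independent of the couplings. Keep them between nearest neighbors only. Their axial part is $D_{ik}=d=3\mu_0g^2\mu_B^2/(8\pi r_0^3)$, where $r_0$ is the Mn--Mn distance. For $D_{ii}=D\le0$, the ground multiplet is of easy-axis type by (A). At saturation, $\sum D_{ik}Q_{ik}=90D+150d$. For $-5d/3<D\le0$ the total anisotropy thus changes to hard-axis type, whatever the twelve exchange constants are. The reported values $r_0=3.93\,$\AA\ and $D=-6.1\,\mu$eV \cite{Carretta}, for which $d=5.3\,\mu$eV, lie in this range. The position of the reversal, and the torque peaks caused by level mixing \cite{Carretta,Osc}, still require a calculation for the specific parameters.

%

In conclusion, the field induced change of anisotropy first seen in Mn-[3$\times$3] has an exact counterpart in every unfrustrated ferrimagnet with $S_0\ge1$: (i) The signs of all projection coefficients of the ground multiplet are fixed by the sublattice structure. (ii) Where the moment of a minority ion vanishes, all its second-order anisotropy terms are strictly reversed, without any weak-coupling, large-spin, or sublattice approximation. (iii) In odd grids the minority ions are the only ones with a guaranteed reversal. A ferrimagnetic cluster whose anisotropy resides on equivalent minority ions can therefore always be switched by a magnetic field in the strong exchange limit.

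\end{document}
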